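# On the onset of surface superconductivity in dimension 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau functional of a three-dimensional sample in a uniform applied field $H$, when the parameter $\kappa$ is large and $H/\kappa$ tends to its critical value $1/\Theta_0$. In this regime the known energy asymptotics only say that the ground state energy is $o(\kappa)$. We determine its main term and the distribution of the order parameter. For a generic direction of the field, the energy grows like the cube of the distance to the critical field, in contrast with the square law of dimension 2. Our formula also covers distances of order $\kappa^{1/3}$, where superconductivity lives on arcs of the apparent contour.

## 1. Introduction and main results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and inward unit normal $n$. Given a unit vector $\beta$, we put $F(x)=\frac12\beta\times x$. For $\kappa,H>0$, the Ginzburg–Landau functional is
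$$\int_\Omega\Big(|(-i\nabla+\kappa HA)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+(\kappa H)^2\int_{\mathbb R^3}|\operatorname{curl}A-\beta|^2dx,$$
where $\psi\in H^1(\Omega,\mathbb C)$, $A-F\in\dot H^1(\mathbb R^3)$ and $\operatorname{div}A=0$. Its minimum is denoted by $E(\kappa,H)$. Superconductivity appears when $H$ decreases through the third critical field $H_{C_3}$. We ask how much energy is gained just below this field, and where.

**Models in $\mathbb R_+$ and $\mathbb R^3_+$.** Let $\mathfrak h(\xi)$ be the Neumann realization of $D_t^2+(t-\xi)^2$ on $\mathbb R_+$, where $D=-i\partial$. Let $\mu(\xi)$ be its lowest eigenvalue and $u(\xi,\cdot)$ its positive normalized ground state. We use the following facts [FH3, §3.2].

1. The functions $\mu$ and $\xi\mapsto u(\xi,\cdot)$ are analytic. Both $u$ and $\partial_\xi u$ are Schwartz functions of $t$.
2. $\mu$ has a unique minimum $\Theta_0=\mu(\xi_0)\in(0,1)$, and $\delta_0=\frac12\mu''(\xi_0)>0$. Moreover $\mu(-\infty)=+\infty$ and $\mu(+\infty)=1$.
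3. The second eigenvalue of $\mathfrak h(\xi)$ is larger than $1$.

We set $u_0=u(\xi_0,\cdot)$, $u_1=\partial_\xi u(\xi_0,\cdot)$ and $c_0=\Theta_0\|u_0\|_{L^4}^4$.

Let $\sigma(\theta)$ be the bottom of the spectrum of the magnetic Neumann Laplacian in $\mathbb R^3_+$, for a unit field making the angle $\theta\in[0,\pi/2]$ with the boundary. This function is increasing and $\sigma(\theta)=\Theta_0+\sqrt{\delta_0}\,\theta+o(\theta)$ at $0$ [LP, HM1, BDPR]. Hence, for some $c>0$,
$$\sigma(\theta)\ge\Theta_0+c\sin\theta. \tag{1.1}$$

Throughout the paper,
$$h=(\kappa H)^{-1/2},\qquad \varepsilon=\frac\kappa H-\Theta_0,\qquad N=\beta\cdot n,\qquad \Gamma=\{x\in\partial\Omega: N(x)=0\}.$$

**The result of Fournais, Kachmar and Persson.** The energy between the second and third critical fields was computed in [FKP].

**Theorem 1.1** ([FKP]). *There is a function $e(b,\theta)\le0$, vanishing exactly when $b\le\sigma(\theta)$, such that, if $\kappa\to\infty$ and $H/\kappa$ stays in a compact subset of $(1,\infty)$,*
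$$E(\kappa,H)=h^{-1}\int_{\partial\Omega}e\big(\kappa/H,\arcsin|N|\big)\,dS+o(\kappa).$$

**Remark 1.2.**

1. When $\varepsilon\to0$, this reduces to $E=o(\kappa)$. To our knowledge, the main term was not known in that regime.
2. Decay estimates for minimizers are proved in [Pa, Al, FH2]. The density $e$ is studied further in [FMP].
3. The linear problem, which locates $H_{C_3}$, is well understood [LP, HM2, FH2, FP, HR]; for variable fields see [Ra, AAHR]. Generically, $\kappa/\Theta_0-H_{C_3}$ is of order $\kappa^{1/3}$, which corresponds to $\varepsilon$ of order $\kappa^{-2/3}$.
4. In dimension 2, the energy near the onset is of order $\kappa\varepsilon^2$ [FH1]. For the whole surface regime, see [CR].

**Main assumptions and ideas.** We work in the regime
$$\kappa\to\infty,\qquad \varepsilon\to0,\qquad \liminf\varepsilon\kappa^{2/3}>0. \tag{1.2}$$
Thus $h\sim\sqrt{\Theta_0}/\kappa$ and $h\le C\varepsilon^{3/2}$. Except in Theorem 1.6, we also assume that
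$$\text{the tangential gradient }\nabla N\text{ does not vanish on }\Gamma. \tag{1.3}$$
This holds if $\partial\Omega$ has positive curvature. By transversality, it also holds for every $\Omega$ and almost every $\beta$.

Our starting point is the way Raymond [Ra] builds quasimodes for the linear problem with a variable field. After a Fourier transform along the boundary, he corrects the model ground state by functions obtained by differentiating the eigenvalue equation. Feynman–Hellmann identities cancel the first-order terms. What survives is an operator on the boundary, in which the normal component of the field prevents the two tangential directions from commuting.

We apply this mechanism to the nonlinear problem at small angles, and we prove a matching lower bound. The surviving object is a two-dimensional Ginzburg–Landau functional on $\partial\Omega$, with perpendicular field $N$, anisotropy $\delta_0$ and coherence length
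$$r=h/\sqrt\varepsilon\le C\varepsilon .$$
In physics, this picture of the superconducting sheath goes back to Kulik [Ku]. Its linear counterpart appears in [HM2, HR].

To state the results we need some invariants. Where $|N|<1$, let $\tau$ be the normalized tangential part of $\beta$ and let $l=\tau\times n$. On $\Gamma$ we define, with $d\ell$ the arc length,
$$\Lambda=\sqrt{\delta_0}\,\big(\delta_0(\partial_lN)^2+(\partial_\tau N)^2\big)^{1/2},\qquad d\gamma=\frac{d\ell}{|\nabla N|}.$$

For a square $U\subset\mathbb R^2$, a smooth function $\mathsf B=\operatorname{curl}\mathsf a$ and $\lambda\ge1$, let
$$m_\lambda(\mathsf B,U)=\inf_{w\in H^1_0(U)}\int_U\Big(|(-i\nabla+\mathsf a)w|^2-\lambda|w|^2+\tfrac12|w|^4\Big)dY .$$
With $S_R=(-R/2,R/2)^2$, $s\in\mathbb R$ and $L\ge0$, we write $m_\lambda(s,L,R)=m_\lambda(s+LY_2,S_R)$ and set
$$g(s)=\lim_{R\to\infty}\frac{m_1(s,0,R)}{R^2},\qquad G(L)=\lim_{R\to\infty}\frac1{R^2}\int_{\mathbb R}m_1(s,L,R)\,ds .$$
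The function $g$ is the bulk energy of Sandier and Serfaty [SS, FK]. Up to normalization, $G$ is the line energy of Helffer and Kachmar [HK1, HK2]. The properties we need are reproved in Lemma 2.3. In particular, $G$ is continuous, and it is negative exactly on $[0,\nu_0^{-3/2})$. Here $\nu_0>0$ is the bottom of the spectrum of Montgomery's operator $(D_1-Y_2^2/2)^2+D_2^2$ on $\mathbb R^2$ [Mo].

**Main term of the energy.** The energy scale is
$$\varpi=\frac{\varepsilon^3}{c_0\sqrt{\delta_0}\,h}.$$

**Theorem 1.3.** *Under (1.2) and (1.3),*
$$E(\kappa,H)=\varpi\Big(\int_\Gamma G\big(h\varepsilon^{-3/2}\Lambda\big)\,d\gamma+o(1)\Big).$$

Since $G(0)=2\int_0^1g<0$, we obtain a cubic law.

**Corollary 1.4.** *If in addition $\varepsilon\kappa^{2/3}\to\infty$, then*
$$E(\kappa,H)\sim\frac{2}{c_0\sqrt{\Theta_0\delta_0}}\Big(\int_0^1g(s)\,ds\Big)\Big(\int_\Gamma\frac{d\ell}{|\nabla N|}\Big)\,\kappa\,\varepsilon^3 .$$

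**Distribution of the order parameter.** Let $p(x)$ be a boundary point nearest to $x$.

**Theorem 1.5.** *Assume (1.2) and (1.3), and let $(\psi,A)$ be a minimizer.*

*(a) For $f\in C(\partial\Omega)$,*
$$\frac{\kappa^2}{2\varpi}\int_\Omega f(p(x))\,|\psi|^4dx=\int_\Gamma f\,\big|G(h\varepsilon^{-3/2}\Lambda)\big|\,d\gamma+o(1).$$

*(b) If $\varepsilon\kappa^{2/3}\to\infty$, then for $f\in C(\partial\Omega\times[-\infty,\infty])$,*
$$\frac{\kappa^2}{2\varpi}\int_\Omega f\Big(p(x),\frac{\sqrt{\delta_0}N(p(x))}\varepsilon\Big)|\psi|^4dx\longrightarrow\int_\Gamma\int_{-1}^1f(x,s)\,|g(s)|\,ds\,d\gamma(x).$$

Thus, when $\varepsilon=\eta h^{2/3}$, superconductivity occupies the arcs of $\Gamma$ on which $\nu_0\Lambda^{2/3}<\eta$. For larger $\varepsilon$ it fills the band $\sqrt{\delta_0}|N|<\varepsilon$.

The threshold $\nu_0\min\Lambda^{2/3}$ is the constant that determines the second term of $H_{C_3}$ in [HM2, FH2]. At this threshold, Theorem 1.3 only gives $E=o(1/\kappa)$. We also make no claim about the arrangement of vortices in the band.

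**Degenerate contours.** Assumption (1.3) can be dropped when $\varepsilon\gg\kappa^{-2/3}$.

**Theorem 1.6.** *There is a universal constant $K$ with the following property. For every smooth $\Omega$, if (1.2) holds and $\varepsilon\kappa^{2/3}\to\infty$, then*
$$E(\kappa,H)=\frac{\varepsilon^2}{c_0h}\Big(\int_{\partial\Omega}g\Big(\frac{\sqrt{\delta_0}N}{\varepsilon}\Big)dS+o(\Sigma_\varepsilon)\Big),$$
*where $\Sigma_\varepsilon$ is the area of $\{|N|\le K\varepsilon\}$.*

**Organization of the paper.** Section 2 deals with the model operators and functionals. Section 3 contains a priori estimates and the coordinates near the boundary. In Section 4 we compare the true functional with the model on small cells. In Section 5 we assemble the cells and prove the theorems.

Constants and remainders may depend on $\Omega$, on the bound in (1.2), and on parameters $R,K,\lambda$ that are kept fixed as $\kappa\to\infty$. They are uniform with respect to base points and test functions. We put $T=\varepsilon^{-1/10}$ and fix a smooth $\chi:\mathbb R_+\to[0,1]$, supported in $[0,1)$ and equal to $1$ on $[0,\frac12]$.

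## 2. The model operators and functionals

### 2.1 The family $\mathfrak h(\xi)$

Let $q_k$ be the quadratic form of $\mathfrak h(\xi_0-k)-\Theta_0$, and let $P$ be the orthogonal projection onto $u_0$.

**Lemma 2.1.** *There is $c>0$ such that, for all real $k$ and all $v$ in the form domain,*
$$q_k(v)\ge(\mu(\xi_0-k)-\Theta_0)\|v\|^2\ge c\min(k^2,1)\|v\|^2,\qquad q_k(v)\ge c\|v-Pv\|^2. \tag{2.1}$$
*Moreover,*
$$q_k(u_0-ku_1)=\delta_0k^2+O(|k|^3+k^4). \tag{2.2}$$

*Proof.* The first chain of inequalities follows from the properties of $\mu$. Let $P_k$ be the projection onto $u(\xi_0-k,\cdot)$. Then $q_k(v)\ge(1-\Theta_0)\|v-P_kv\|^2$ and $\|P-P_k\|\le C\min(|k|,1)$. Together with the first chain, this gives the last inequality in (2.1).

Differentiating the eigenvalue equation gives $(\mathfrak h-\mu)\partial_\xi u=(2(t-\xi)+\mu')u$, hence $\mu'=-2\int(t-\xi)u^2$. At $\xi_0$ we obtain, with $I=\int(t-\xi_0)u_0u_1$,
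$$\int(t-\xi_0)u_0^2=0,\qquad q_0(u_1)=2I,\qquad \delta_0=1-2I .$$
Now $q_k=q_0+2k(t-\xi_0)+k^2$ as forms, so
$$q_k(u_0-ku_1)=(2I-4I+1)k^2+O(|k|^3+k^4).\qquad\blacksquare$$

### 2.2 A weak normal field on $\mathbb R^3_+$

For a real function $a(y)$ of $y\in\mathbb R^2$, we define
$$\mathsf q_a(v)=\int_{\mathbb R^3_+}\big(|D_tv|^2+|(D_1+t-\xi_0)v|^2-\Theta_0|v|^2\big)\,dy\,dt+\|(D_2+a)v\|^2 .$$
After a Fourier transform in $y_1$, the first term becomes $\int q_k(\hat v)\,dk\,dy_2$. So both terms are nonnegative.

**Lemma 2.2.** *Let $0<|N_0|\le1$ and let $v\in H^1(\mathbb R^3_+)$ have bounded support. Suppose that $\frac12\le\partial_1a/N_0\le2$ within distance $1$ of this support. Then $\mathsf q_a(v)\ge c|N_0|\|v\|^2$, with a universal $c>0$.*

*Proof.* Let $\mathsf Tv=v(y_1+1,y_2,t)$, $X=D_2+a$ and $\Delta=\|(\mathsf T-1)v\|$. Since $|e^{ik}-1|^2\le4\min(k^2,1)$, (2.1) gives $\Delta^2+\|Xv\|^2\le C\mathsf q_a(v)$. Computing the commutator of $X$ and $\mathsf T$, we find
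$$\langle v,(a-\mathsf Ta)\mathsf Tv\rangle=\langle Xv,(\mathsf T-1)v\rangle-\langle(\mathsf T^{-1}-1)v,Xv\rangle .$$
On the support of $v$, we have $(\mathsf Ta-a)/N_0\in[\frac12,2]$. Replacing $\mathsf Tv$ by $v$ on the left, we get
$$\tfrac12|N_0|\|v\|^2\le2\|Xv\|\Delta+2|N_0|\|v\|\Delta\le C\mathsf q_a(v)+\tfrac14|N_0|\|v\|^2 .\qquad\blacksquare$$

### 2.3 The planar energies

The number $m_\lambda(\mathsf B,U)$ does not depend on the gauge. It is invariant under isometries and under $\mathsf B\mapsto-\mathsf B$.

For large $R$, fix $\chi_R\in C_c^\infty(S_R;[0,1])$, equal to $1$ at distance at least $R^{1/2}$ from $\partial S_R$, with $|\nabla\chi_R|\le CR^{-1/2}$. Then
$$\|\chi_R\|^2=R^2(1+O(R^{-1/2})),\qquad\|\nabla\chi_R\|^2\le CR^{-3/2}\|\chi_R\|^2. \tag{2.3}$$
We put $\lambda_R=1+R^{-5/4}$.

**Lemma 2.3.**

1. *$m_\lambda(s,L,R)$ is continuous in $(s,L)$, lies in $[-\lambda^2R^2/2,0]$, and vanishes for $|s|\ge\lambda+LR/2$.*
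2. *Let $M_\lambda(R)$ stand for $m_\lambda(s,0,R)$ or for $\int m_\lambda(s,L,R)\,ds$. Then $R^{-2}M_1(R)$ and $\|\chi_R\|^{-2}M_{\lambda_R}(R)$ have a common limit as $R\to\infty$, namely $g(s)$ or $G(L)$. The convergence is uniform in $s$ and in bounded $L$.*
3. *The functions $g$ and $G$ are continuous, $g$ is even, and $G(0)=\int_{\mathbb R}g$. They are negative for $|s|<1$ and $L<\nu_0^{-3/2}$ respectively, and they vanish elsewhere.*

*Proof.* Minimizers exist and, by truncation, satisfy $|w|^2\le\lambda$. They are bounded in $H^1$, which gives the continuity. The bounds are immediate. The vanishing follows from $\|(-i\nabla+\mathsf a)w\|^2\ge\big|\int\mathsf B|w|^2\big|$. The bound on minimizers also gives
$$0\le m_1-m_\lambda\le\lambda(\lambda-1)R^2. \tag{2.4}$$

Let $R'>R$. A translate of $S_R$ centred at $z$ carries the parameters $(s+Lz_2,L)$, and this shift of $s$ does not affect $M_\lambda$. Packing such translates into $S_{R'}$ gives
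$$M_1(R')\le\lfloor R'/R\rfloor^2M_1(R).$$
Conversely, we localize $w\in H^1_0(S_{R'})$ with $\chi_R(\cdot-z)$ and integrate over $z\in S_{R+R'}$. The IMS formula, (2.3) and $\chi_R^4\le\chi_R^2$ give, for large $R$,
$$M_1(R')\ge(R+R')^2\|\chi_R\|^{-2}M_{\lambda_R}(R).$$
Therefore
$$\frac{M_{\lambda_R}(R)}{\|\chi_R\|^2}\le\liminf_{R'\to\infty}\frac{M_1(R')}{R'^2}\le\limsup_{R'\to\infty}\frac{M_1(R')}{R'^2}\le\frac{M_1(R)}{R^2}. \tag{2.5}$$
Using the left inequality for one fixed $R$, we see that the right member is bounded uniformly in $R$. By (2.3), (2.4) and part 1, the two extreme members then differ by $O(R^{-1/4})$. This proves part 2, the continuity of $g$ and $G$, and $G(0)=\int g$.

The spectrum of $(-i\nabla+\mathsf a)^2$ on $\mathbb R^2$ starts at $|s|$ if $L=0$, and at $\nu_0L^{2/3}$ if $L>0$. If this number is at least $1$, then $m_1=0$. Otherwise, a small multiple of a test function gives $m_1<0$ for large $R$, and we conclude with (2.5). $\blacksquare$

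### 2.4 From the half-space to the plane

For a real function $\alpha(Y)$, let
$$Q_{\varepsilon,\alpha}(\Psi)=\frac1\varepsilon\int_{\mathbb R^3_+}\Big(|D_t\Psi|^2+\big|\big(\sqrt{\varepsilon/\delta_0}\,D_1+t-\xi_0\big)\Psi\big|^2-\Theta_0|\Psi|^2\Big)dY\,dt+\|(D_2+\alpha)\Psi\|^2 .$$
We say that open sets $U_\varepsilon$ converge to a square $U$ if they eventually contain any compact subset of $U$ and eventually lie in any neighbourhood of $\overline U$.

**Proposition 2.4.** *Let $\varepsilon\to0$ along a sequence. Suppose that $U_\varepsilon\to U$, and that $\alpha_\varepsilon$ converges locally uniformly to a smooth function $\alpha$. Let $J_\varepsilon$ be a functional on the functions $\Psi\in H^1(\mathbb R^3_+)$ that vanish outside $U_\varepsilon\times[0,T)$. Assume that, uniformly in $\Psi$,*
$$J_\varepsilon(\Psi)=(1+o(1))Q_{\varepsilon,\alpha_\varepsilon}(\Psi)-(\lambda+o(1))\|\Psi\|^2+\frac{1+o(1)}{2\|u_0\|_4^4}\|\Psi\|_4^4 .$$
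*Then $\inf J_\varepsilon\to m_\lambda(\partial_1\alpha,U)$.*

*Proof. Upper bound.* For $w\in C_c^\infty(U)$, take
$$\Psi=\chi(t/T)\Big(w\,u_0-\sqrt{\varepsilon/\delta_0}\,(D_1w)\,u_1\Big).$$
The cutoff produces errors $O(\varepsilon^\infty)$. By (2.2) with $k=\sqrt{\varepsilon/\delta_0}\,k_1$, the first term of $Q_{\varepsilon,\alpha_\varepsilon}(\Psi)$ tends to $\|D_1w\|^2$. Hence
$$J_\varepsilon(\Psi)\to\|D_1w\|^2+\|(D_2+\alpha)w\|^2-\lambda\|w\|^2+\tfrac12\|w\|_4^4. \tag{2.6}$$

*Lower bound.* Since $m_\lambda\le0$, it suffices to consider a sequence $\Psi=\Psi_\varepsilon$ with $J_\varepsilon(\Psi)\le0$. Then
$$Q_{\varepsilon,\alpha_\varepsilon}(\Psi)+\|\Psi\|_4^4\le C\|\Psi\|^2 .$$
Write $P\Psi=w_\varepsilon(Y)u_0(t)$. By (2.1), $\|\Psi-P\Psi\|^2\le C\varepsilon\|\Psi\|^2$. Since the sets $U_\varepsilon$ are uniformly bounded, Hölder's inequality gives
$$\|\Psi\|^2\le2\|w_\varepsilon\|^2\le C\|w_\varepsilon\|_4^2\le C\|\Psi\|_4^2\le C\|\Psi\| .$$
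So all these quantities are bounded.

The projection $P$ commutes with $D_2+\alpha_\varepsilon$. Using (2.1) again,
$$\int\frac{\mu(\xi_0-\sqrt{\varepsilon/\delta_0}\,k_1)-\Theta_0}{\varepsilon}\,|\hat w_\varepsilon(k)|^2dk+\|(D_2+\alpha_\varepsilon)w_\varepsilon\|^2\le Q_{\varepsilon,\alpha_\varepsilon}(\Psi)\le C. \tag{2.7}$$
The multiplier is at least $c\min(k_1^2,1/\varepsilon)$, and it tends to $k_1^2$ locally uniformly. Thus $\int_{|k|>M}|\hat w_\varepsilon|^2\le CM^{-2}$ as soon as $\varepsilon\le M^{-2}$.

As the supports are uniformly bounded, a subsequence of $(w_\varepsilon)$ converges in $L^2$ to some $w$ supported in $\overline U$. Then $\Psi\to wu_0$ in $L^2$. By (2.7), $w\in H^1(\mathbb R^2)$, hence $w\in H_0^1(U)$. Lower semicontinuity in (2.7) and of the $L^4$ norm shows that $\liminf J_\varepsilon(\Psi)$ is at least the right side of (2.6). $\blacksquare$

## 3. A priori estimates and coordinates near the boundary

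### 3.1 Estimates on minimizers

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Pi=-i\nabla+h^{-2}A$. We set
$$\mathcal E_\lambda(\varphi)=\|\Pi\varphi\|^2-h^{-2}(\Theta_0+\lambda\varepsilon)\|\varphi\|^2+\frac{\kappa^2}2\|\varphi\|_4^4 .$$
Since $\kappa^2=h^{-2}(\Theta_0+\varepsilon)$, $\mathcal E_1$ is the Ginzburg–Landau functional without its last term.

Minimizers $(\psi,A)$ exist. They satisfy $|\psi|\le1$ and the equations [FH3, Ch. 10]
$$\Pi^2\psi=\kappa^2(1-|\psi|^2)\psi,\qquad n\cdot\Pi\psi|_{\partial\Omega}=0,\qquad \Delta(A-F)=h^2\operatorname{Re}(\bar\psi\,\Pi\psi)\mathbf 1_\Omega .$$
Testing the first equation against $f^2\psi$, with $f$ real and Lipschitz, gives
$$\|\Pi(f\psi)\|^2=\int|\nabla f|^2|\psi|^2+\kappa^2\int f^2(1-|\psi|^2)|\psi|^2, \tag{3.1}$$
$$\mathcal E_1(f\psi)=\int|\nabla f|^2|\psi|^2-\frac{\kappa^2}2\int f^2(2-f^2)|\psi|^4. \tag{3.2}$$

The next estimates are of a standard type [Al, FH2]. We include a short proof.

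**Lemma 3.1.** *Under (1.2), for some $c>0$, minimizers satisfy $\int_\Omega e^{cd/h}|\psi|^2\le Ch$ and*
$$|(A-F)(x)-(A-F)(x')|\le Ch^{3/2}|x-x'|^{1/2}. \tag{3.3}$$

*Proof.* By (3.1), $\|\Pi\psi\|\le\kappa\|\psi\|$. The equation for $A$ and Sobolev's inequality give
$$\|\nabla(A-F)\|_{L^6(\mathbb R^3)}\le C\|\Delta(A-F)\|_{L^2}\le Ch\|\psi\|\le Ch. \tag{3.4}$$
For $v\in H^1_0(\Omega)$, we have $h^2\|\Pi v\|^2\ge\int(\beta\cdot\operatorname{curl}A)|v|^2$. The Hölder, Sobolev and diamagnetic inequalities yield
$$\int|\operatorname{curl}A-\beta||v|^2\le Ch\|v\|^{3/2}\|\Pi v\|^{1/2}\le Ch^{1/2}\big(\|v\|^2+h^2\|\Pi v\|^2\big).$$
Hence $h^2\|\Pi v\|^2\ge(1-Ch^{1/2})\|v\|^2$.

We apply this to $v=f\psi$ with $f=\min(d/h,1)e^{cd/(2h)}$, and use (3.1):
$$\big(1-Ch^{1/2}-\Theta_0-\varepsilon-c^2/4\big)\|f\psi\|^2\le C\int_{d<h}|\psi|^2\le Ch .$$
For small $c$, this is the first estimate. In particular $\|\psi\|\le Ch^{1/2}$, so (3.3) follows from (3.4) and Morrey's inequality. $\blacksquare$

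Let $\psi_T=\chi(d/(hT))\,\psi$. By (3.2) and Lemma 3.1,
$$\mathcal E_1(\psi_T)=\mathcal E_1(\psi)+O(h^{-1}\varepsilon^\infty). \tag{3.5}$$
From now on, $A$ is either $F$ or the potential of a minimizer, so that (3.3) holds. For $V\subset\partial\Omega$, we denote by $\mathcal D(V)$ the set of $\varphi\in H^1(\Omega)$ that vanish outside $\{p(x)\in V,\ d(x)<hT\}$.

### 3.2 Normal coordinates

Fix $x_0\in\partial\Omega$ and put $N_0=N(x_0)$. As in [Ra], let $\phi(X')$, with $X'=(X_1,X_2)$, be geodesic normal coordinates of $\partial\Omega$ at $x_0$, with axes $l$ and $\tau$. If $|N_0|=1$, any direct orthonormal axes will do. Let
$$\Phi(X)=\phi(X')+X_3\,n(\phi(X')).$$
In these coordinates the metric is $I+O(|X'|^2+X_3)$. The field is the closed two-form $\omega_{jk}=\beta\cdot(\partial_j\Phi\times\partial_k\Phi)$.

**Lemma 3.2.** *If $|N_0|\le\frac12$, then*
$$\omega_{31}=1+O(N_0^2+|X'|^2+X_3),\qquad\omega_{32}=O(|X|),\qquad\omega_{12}(X',0)=N(\phi(X'))\big(1+O(|X'|^2)\big).$$

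*Proof.* At the origin, $\omega_{31}=(1-N_0^2)^{1/2}$ and $\omega_{32}=0$. This gives the second estimate. On $X_3=0$, the basis $(\partial_1\phi,\partial_2\phi)$ is orthonormal up to $O(|X'|^2)$. This gives the third estimate, and also $\omega_{31}^2+\omega_{32}^2=1-N^2+O(|X'|^2)$. The first estimate follows. $\blacksquare$

We use two rescalings of these coordinates:
$$(y,t)=X/h,\qquad Y=\frac1r\Big(\frac{X_1}{\sqrt{\delta_0}},X_2\Big)=\Big(\sqrt{\varepsilon/\delta_0}\,y_1,\ \sqrt\varepsilon\,y_2\Big).$$

### 3.3 Coordinates near the contour

Assume (1.3), so that $\Gamma$ is a finite union of closed curves. Near $\Gamma$, we equip $\partial\Omega$ with the metric
$$\mathfrak g(\xi,\xi)=\delta_0^{-1}(\xi\cdot l)^2+(\xi\cdot\tau)^2 .$$
Let $z=(z_1,z_2)$ be tubular coordinates for $\mathfrak g$. Here $z_1$ is the arc length along $\Gamma$, and $z_2$ is the distance to $\Gamma$, counted with the sign of $N$. Since $\Lambda=\sqrt{\delta_0}\,|dN|_{\mathfrak g}$ and $dS=\sqrt{\delta_0}\,d\mathrm{vol}_{\mathfrak g}$, we have
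$$\sqrt{\delta_0}\,N=\Lambda(z_1)z_2+O(z_2^2),\qquad d\gamma=\delta_0\,dz_1/\Lambda. \tag{3.6}$$
The second identity follows by writing $dS=d\gamma\,dN$ on $\Gamma$.

We define
$$C_z=z+rS_R,\qquad s=\frac{\Lambda(z_1)z_2}\varepsilon,\qquad L=\frac{h\Lambda(z_1)}{\varepsilon^{3/2}},\qquad e_*=\frac{\sqrt{\delta_0}\,h\varepsilon}{c_0}.$$
The parameter $L$ is bounded, and (3.6) gives
$$e_*r^{-2}\,dz_1dz_2=\varpi\,d\gamma\,ds. \tag{3.7}$$

## 4. An approximate functional on $\mathbb R^3_+$

### 4.1 The quadratic part

**Lemma 4.1.** *Fix $R\ge1$, and let $\varphi\in\mathcal D(V)$, where $V$ is the geodesic disc of centre $x_0$ and radius $Rr$.*

*(i) If $\sin\theta_0=|N_0|$, then $h^2\|\Pi\varphi\|^2\ge(\sigma(\theta_0)-C\varepsilon^{1/2})\|\varphi\|^2$.*

*(ii) Suppose that $|N_0|\le\varepsilon^{1/3}$, and let $a(y)=\int_0^{y_1}\omega_{12}(hy_1',hy_2,0)\,dy_1'$. There is a real phase $\vartheta$, independent of $\varphi$, such that $v=e^{i\vartheta}\varphi\circ\Phi(h\,\cdot)$ satisfies*
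$$\|\varphi\|_q^q=h^3(1+O(\varepsilon^{7/5}))\|v\|_q^q\qquad(q=2,4)$$
*and*
$$\Big|h^{-1}\big(\|\Pi\varphi\|^2-\Theta_0h^{-2}\|\varphi\|^2\big)-\mathsf q_a(v)\Big|\le C\varepsilon^{1/5}\Big(\mathsf q_a(v)+(\varepsilon+|N_0|)\|v\|^2\Big). \tag{4.1}$$

*Proof.* On the support of $\varphi$, we have $|X'|\le C\varepsilon$ and $X_3\le hT\le C\varepsilon^{7/5}$. So the metric and the Jacobian are Euclidean up to factors $1+O(\varepsilon^{7/5})$. In the variables $(y,t)$, this gives
$$\|\Pi\varphi\|^2=h\,(1+O(\varepsilon^{7/5}))\,\|(D+\hat A)v\|^2,$$
where $\hat A$ is the pull-back of $h^{-2}A$ in a gauge of our choice.

We first gauge away the constant vector $(A-F)(x_0)$. By (3.3), the rest of $A-F$ contributes $O(h^{1/2}r^{1/2})=O(\varepsilon^{5/4})$ to $\hat A$.

(i) On the coordinate box, $\omega-\omega(0)=O(\varepsilon)$. The box has size $O(\varepsilon^{-1/2})$ in the variables $(y,t)$. In the radial gauge, $\hat A$ therefore differs by $O(\varepsilon^{1/2})$ from a potential of the constant field $\omega(0)$. The claim follows from the Cauchy–Schwarz inequality and the definition of $\sigma$.

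(ii) For the contribution of $F$, we choose the potential
$$\Big(-\xi_0+\int_0^t\omega_{31}(hy,ht')\,dt',\quad a(y)+\int_0^t\omega_{32}(hy,ht')\,dt',\quad0\Big).$$
It has the right curl because $\omega$ is closed. By Lemma 3.2, $\hat A=(t-\xi_0+\rho_1,\ a+\rho_2,\ \rho_3)$, where
$$|\rho_1|+|\rho_3|\le CT(N_0^2+\varepsilon^{7/5})+C\varepsilon^{5/4}\le C\varepsilon^{1/5}(\varepsilon+|N_0|),\qquad|\rho_2|\le CT\varepsilon=C\varepsilon^{9/10}.$$
For any operator $Z$ and any $\eta\in(0,1)$,
$$\big|\|(Z+\rho)v\|^2-\|Zv\|^2\big|\le\eta\|Zv\|^2+2\eta^{-1}\|\rho\|_\infty^2\|v\|^2 .$$
In the first and third components we take $\eta=\varepsilon^{1/5}(\varepsilon+|N_0|)$. The error is at most $C\eta\,(\mathsf q_a(v)+\|v\|^2)$. In the second component we take $\eta=\varepsilon^{1/5}$. Since $\|(D_2+a)v\|^2\le\mathsf q_a(v)$, the error is at most $\varepsilon^{1/5}\mathsf q_a(v)+C\varepsilon^{8/5}\|v\|^2$. Adding the errors due to the metric gives (4.1). $\blacksquare$

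### 4.2 Cells away from the band

**Lemma 4.2.** *There are a universal constant $K_0$ and a constant $C_1=C_1(\Omega)$ with the following property. Fix $R,\lambda\ge1$ and let $\kappa$ be large. If $|N_0|\ge K_0\lambda\varepsilon+C_1Rr$, then $\mathcal E_\lambda(\varphi)\ge0$ for every $\varphi$ as in Lemma 4.1.*

*Proof.* If $|N_0|\ge\varepsilon^{1/3}$, we use Lemma 4.1(i) and (1.1).

Otherwise, for $C_1$ large, $|N-N_0|\le|N_0|/4$ within distance $2Rr$ of $x_0$. By Lemma 3.2, the hypothesis of Lemma 2.2 is then satisfied. Together with (4.1), that lemma gives
$$h^2\|\Pi\varphi\|^2\ge\big(\Theta_0+\tfrac c2|N_0|\big)\|\varphi\|^2 .$$
It suffices to take $K_0=2/c$. $\blacksquare$

### 4.3 Cells in the band

**Proposition 4.3.** *Consider a sequence satisfying (1.2), with points $x_0$ such that $N_0=O(\varepsilon)$, and open sets $V\subset\partial\Omega$. In the coordinates $Y$ attached to $x_0$, suppose that $V$ converges to a square $U$, and that $\sqrt{\delta_0}N/\varepsilon$ converges locally uniformly to an affine function $\mathsf B$. Then*
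$$\inf_{\mathcal D(V)}\mathcal E_\lambda=e_*\big(m_\lambda(\mathsf B,U)+o(1)\big).$$

*Proof.* With the notation of Lemma 4.1(ii), write
$$v(y,t)=(\varepsilon/c_0)^{1/2}\Psi(Y,t),\qquad\alpha_\varepsilon(Y)=\varepsilon^{-1/2}a(y).$$
Since $dy=\sqrt{\delta_0}\,\varepsilon^{-1}dY$, we have
$$h\,\mathsf q_a(v)=e_*Q_{\varepsilon,\alpha_\varepsilon}(\Psi),\qquad h\varepsilon\|v\|^2=e_*\|\Psi\|^2,\qquad h\Theta_0\|v\|_4^4=e_*\frac{\|\Psi\|_4^4}{\|u_0\|_4^4}.$$
By (4.1), the functional $J_\varepsilon=\mathcal E_\lambda/e_*$ has the form required in Proposition 2.4. By Lemma 3.2,
$$\partial_1\alpha_\varepsilon=\frac{\sqrt{\delta_0}N}\varepsilon\,(1+O(\varepsilon^2))\longrightarrow\mathsf B .$$
Since $\alpha_\varepsilon$ vanishes on $Y_1=0$, it converges locally uniformly. Proposition 2.4 concludes the proof. $\blacksquare$

**Corollary 4.4.** *Assume (1.3) and fix $R,K,\lambda$. Uniformly for $|z_2|\le K\varepsilon$,*
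$$\inf_{\mathcal D(C_z)}\mathcal E_\lambda=e_*\big(m_\lambda(s,L,R)+o(1)\big).$$

*Proof.* Let $x_0$ be the centre of $C_z$. The coordinates $z$ are $\mathfrak g$-orthonormal along $\Gamma$. So from any sequence of cells we may extract a subsequence along which $(s,L)$ converges, and along which the map sending $Z$ to the $Y$-coordinates of $z+rZ$ converges in $C^1_{\rm loc}$ to an orthogonal map.

By (3.6), $\sqrt{\delta_0}N/\varepsilon=s+LZ_2+o(1)$ for bounded $Z$. We conclude by Proposition 4.3 and the continuity of $m_\lambda$. $\blacksquare$

## 5. Proof of the main results

### 5.1 Construction of a trial state

We take $A=F$ and fix $R$. By Lemma 2.3, we can choose $K$ such that $m_1(s,L,R)=0$ for $|z_2|>K\varepsilon$.

Cut each component of $\Gamma$ into consecutive arcs of $\mathfrak g$-length $Rr$, with centres $z_1^i$, and discard the last incomplete arc. For $\zeta\in[0,Rr)$, consider the cells centred at $(z_1^i,\zeta+jRr)$, where $j\in\mathbb Z$ and $|\zeta+jRr|\le K\varepsilon$. They are disjoint, and there are $O(\varepsilon/r^2)$ of them.

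We add up almost minimizing functions on these cells. Since $e_*\varepsilon/r^2=O(\varpi)$, Corollary 4.4 gives
$$E(\kappa,H)\le e_*\sum_{\text{cells}}m_1(s,L,R)+o(\varpi).$$
Averaging over $\zeta$ turns the sum over $j$ into $(Rr)^{-1}\int dz_2$. The sum over $i$ is then a Riemann sum of equicontinuous functions. By (3.7),
$$E(\kappa,H)\le\varpi\Big(\int_\Gamma\frac1{R^2}\int_{\mathbb R}m_1(s,L,R)\,ds\,d\gamma+o(1)\Big).$$
Letting $\kappa\to\infty$ and then $R\to\infty$, we obtain
$$E(\kappa,H)\le\varpi\Big(\int_\Gamma G(L)\,d\gamma+o(1)\Big). \tag{5.1}$$

### 5.2 Lower bound

**Proposition 5.1.** *Let $\lambda\in\{1,2\}$, let $R$ be large, and put $\lambda'=\lambda+R^{-5/4}$. There is $K$ such that every $\varphi\in\mathcal D(\partial\Omega)$ satisfies*
$$\mathcal E_\lambda(\varphi)\ge\varpi\Big(\|\chi_R\|^{-2}\iint_{Z(\varphi)}m_{\lambda'}(s,L,R)\,ds\,d\gamma-o(1)\Big).$$
*Here $Z(\varphi)$ is the set of centres $z$ such that $|z_2|\le K\varepsilon$ and $C_z$ meets $p(\operatorname{supp}\varphi)$.*

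*Proof.* Fix smooth functions on $\partial\Omega$ with $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, such that $\chi_{\rm in}$ is supported in a thin tubular neighbourhood of $\Gamma$ and equals $1$ near $\Gamma$. Let $\chi_z=\chi_R((\cdot-z)/r)$. All these functions are extended to the boundary layer by composition with $p$.

On the support of $\chi_{\rm in}$, (2.3) gives
$$\int\chi_z^2\,dz=M:=r^2\|\chi_R\|^2,\qquad\frac1M\int|\nabla\chi_z|^2dz\le CR^{-3/2}\varepsilon h^{-2},$$
with $C$ independent of $R$. The gradients of $\chi_{\rm in}$ and $\chi_{\rm out}$ only produce the error $O(1)\|\varphi\|^2$, and $1=o(\varepsilon h^{-2})$. All the cutoffs are at most $1$ in modulus, so localization does not increase the quartic term. The IMS formula therefore gives
$$\mathcal E_\lambda(\varphi)\ge\frac1M\int\mathcal E_{\lambda'}(\chi_z\chi_{\rm in}\varphi)\,dz+\mathcal E_{\lambda'}(\chi_{\rm out}\varphi).$$

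The last term is nonnegative. Indeed, $|N|$ is bounded below on the support of $\chi_{\rm out}$. A partition of unity at the scale $r$ increases $\lambda'$ by a constant, and Lemma 4.2 applies to each piece.

By the same lemma, the integrand is nonnegative for $|z_2|>K\varepsilon$ if $K$ is large. It vanishes when $C_z$ does not meet $p(\operatorname{supp}\varphi)$. For the remaining $z$, we use Corollary 4.4 and (3.7). $\blacksquare$

Let $(\psi,A)$ be a minimizer. We apply Proposition 5.1 to $\psi_T$ with $\lambda=1$, and we let $R\to\infty$ with the help of Lemma 2.3. By (3.5),
$$E(\kappa,H)\ge\mathcal E_1(\psi)\ge\varpi\Big(\int_\Gamma G(L)\,d\gamma-o(1)\Big). \tag{5.2}$$
Together with (5.1), this proves Theorem 1.3 and Corollary 1.4.

Taking $\lambda=2$ instead gives $\mathcal E_1(\psi_T)-\varepsilon h^{-2}\|\psi_T\|^2\ge-C\varpi$. Since $\mathcal E_1(\psi_T)\le o(\varpi)$, we deduce
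$$\|\psi_T\|^2\le C\varepsilon^2h. \tag{5.3}$$

### 5.3 The order parameter

As in [SS, FK], we deduce the distribution of $|\psi|^4$ from local energy bounds. After extracting a subsequence, we may assume that $h\varepsilon^{-3/2}$ converges. In case (b), its limit is $0$.

Let $\mathcal X=\partial\Omega$ in case (a), and $\mathcal X=\partial\Omega\times[-\infty,\infty]$ in case (b). Let $\mathfrak m_\kappa$ be the measure on $\mathcal X$ defined by the left side of the statement, and let $\mathfrak m_*$ be the claimed limit. By (3.2) with $f=1$, the mass of $\mathfrak m_\kappa$ is $-\mathcal E_1(\psi)/\varpi$. By (5.1) and (5.2), this mass tends to that of $\mathfrak m_*$. It is therefore enough to prove that every weak limit $\mathfrak m$ of $(\mathfrak m_\kappa)$ satisfies $\mathfrak m\le\mathfrak m_*$.

Let $f:\mathcal X\to[0,1]$ be smooth and, in case (b), independent of $s$ near $\pm\infty$. We regard $f$ as a function on the boundary layer, as in the statement. Its gradient is $O(1)$ in case (a) and $O(1/\varepsilon)$ in case (b). By (5.3), $\int|\nabla f|^2|\psi_T|^2$ is $O(\varepsilon^2h)$ in case (a) and $O(h)$ in case (b). In each case this is $o(\varpi)$. Thus (3.2) and Lemma 3.1 give
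$$\int f^2\,d\mathfrak m_\kappa\le-\mathcal E_1(f\psi_T)/\varpi+o(1).$$

Let $O$ be an open neighbourhood of $\operatorname{supp}f$. The diameter of the cells tends to $0$. In case (b), so does the oscillation of $N/\varepsilon$ on each cell, since $r/\varepsilon\to0$. By (3.6), for large $\kappa$ the set $Z(f\psi_T)$ is therefore contained in $\{z_1\in O\}$ in case (a), and in $\{(z_1,s)\in O\}$ in case (b).

We apply Proposition 5.1 and let $\kappa\to\infty$, then $R\to\infty$. By Lemma 2.3,
$$\int f^2\,d\mathfrak m\le\mathfrak m_*(O).$$
By regularity of the measures, $\mathfrak m\le\mathfrak m_*$. This proves Theorem 1.5.

### 5.4 Degenerate contours

We now drop (1.3) and assume that $r/\varepsilon\to0$. Put $s(x)=\sqrt{\delta_0}N(x)/\varepsilon$ and $K=2K_0+1+2/\sqrt{\delta_0}$. The set $\Gamma$ is not empty and $N$ is Lipschitz, so $\Sigma_\varepsilon\ge c\varepsilon^2$. Hence the error in (3.5) is negligible.

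Call *cell* any set which, in the coordinates $Y$ attached to its centre $x_0$, is $S_R$ up to $o(1)$. Its area is $(1+o(1))\sqrt{\delta_0}\,r^2R^2$, and $s$ oscillates by $o(1)$ on it. By Proposition 4.3 and a subsequence argument, the infimum of $\mathcal E_\lambda$ on such a cell is
$$e_*\big(m_\lambda(s(x_0),0,R)+o(1)\big),$$
uniformly for $|N(x_0)|\le K\varepsilon$. Note also that $e_*/(\sqrt{\delta_0}\,r^2)=\varepsilon^2/(c_0h)$.

*Upper bound.* Choose a length $\varrho$ with $r\ll\varrho\ll\varepsilon$. Subdivide a fixed smooth triangulation of $\partial\Omega$ into triangles of size $\varrho$ and uniformly bounded shape. In each triangle meeting $\{|s|\le1\}$, use the square grid of side $R$ in the coordinates $Y$ attached to one of its points. The squares contained in the triangle are cells, and they fill a fraction $1-o(1)$ of it. The oscillation of $s$ on the triangle is $o(1)$. Adding almost minimizing functions on all these cells, we get
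$$E(\kappa,H)\le\frac{\varepsilon^2}{c_0h}\Big(\int_{\partial\Omega}\frac{m_1(s(x),0,R)}{R^2}\,dS+o(\Sigma_\varepsilon)\Big).$$

*Lower bound.* We repeat the proof of Proposition 5.1, with $\chi_{\rm in}$ supported in $\{|N|<\frac14\}$. For $|N(x_0)|<\frac12$, let $\chi_{x_0}=\chi_R(Y_{x_0})$, where $Y_{x_0}$ denotes the coordinates $Y$ attached to $x_0$. We have $Y_{x_0}(x)=-Y_x(x_0)+o(1)$ when $|x-x_0|=O(r)$. So, on the support of $\chi_{\rm in}$,
$$M(x):=\int\chi_{x_0}^2\,dS(x_0)=(1+o(1))\sqrt{\delta_0}\,r^2\|\chi_R\|^2,\qquad\int|\nabla\chi_{x_0}|^2\,dS(x_0)\le C\|\nabla\chi_R\|^2 .$$
Let $M_0$ be the infimum of $M$ on that support. We localize with the functions $\chi_{x_0}\sqrt{M_0/M}$. They are at most $1$, and their squares integrate to $M_0$. This normalization does not increase the integral of the squared gradients.

By Lemma 4.2, the cells with $|N(x_0)|>K\varepsilon$ contribute nonnegative terms. Therefore
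$$E(\kappa,H)\ge\frac{\varepsilon^2}{c_0h}\Big(\int_{\partial\Omega}\frac{m_{\lambda_R}(s(x),0,R)}{\|\chi_R\|^2}\,dS-o(\Sigma_\varepsilon)\Big).$$

The integrands in both bounds are supported in $\{|N|\le K\varepsilon\}$. By Lemma 2.3, they converge uniformly to $g(s(x))$ as $R\to\infty$. This proves Theorem 1.6. $\blacksquare$
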